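\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Learning Out of Leaders Beyond the Coherence Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction in a linear model with $p$ regressors of coherence $\tau$. The LOL procedure of Mougeot, Picard and Tribouley is minimax when $\tau\lesssim\sqrt{\log p/n}$. The coherence guarantees for later methods stop when $S\tau$ reaches a constant, $S$ being the effective sparsity. We give a thresholding procedure which attains the minimax rates on $\ell_q$ balls, $0\le q\le1$, with exact logarithms and exponential bounds, on every design. The coherence only affects its cost, which is $\exp\{O(\log p+(S\tau)^2\log^2p)\}$ for polynomially bounded signals. Under the exponential time hypothesis, neither square can be lowered for estimators with sparse output. If learning parity with noise is hard, no polynomial-time estimator, sparse or dense, attains these rates on all designs with $S\tau\le3$ ($q=0$), or with $\tau\le n^{-q/2+\gamma}$ ($0<q<1$, $\gamma>0$). The exponent $q/2$ is sharp.
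\end{abstract}

\section{Introduction}

This paper is about prediction in a sparse linear model whose number $p$ of regressors may far exceed the number $n$ of observations. Efficient procedures usually need a condition on the design. The coherence $\tau$, which is the largest correlation between two regressors, gives a condition that can be checked on the data.

Mougeot, Picard and Tribouley \cite{MPT} introduced LOL, which selects leaders by thresholding correlations, regresses on them and thresholds again. Their Theorem~1 assumes $\tau\le c\sqrt{\log p/n}$. It gives exponential bounds beyond the rate $(\log p/n)^{1-q/2}$ on $\ell_q$ balls, and beyond $S\log p/n$ for $S$-sparse vectors with bounded $\ell_1$ norm and $S\tau<1$. They note a logarithmic loss in the second case and ask whether the $\ell_1$ bound is needed.

The other known results are of two kinds. The Lasso and Slope reach fast rates in polynomial time under restricted eigenvalue conditions \cite{BRT,BLT}, which the coherence guarantees only when $S\tau$ is below a constant. For basis pursuit the sharp condition is $S<(1+1/\tau)/2$ \cite{CWX}. Exhaustive search and aggregation need no condition \cite{BM,RWY,RT,WPGY}, but involve about $\binom pS$ models. To our knowledge, no cheaper method was known to reach the minimax rate for arbitrary supports when $S\tau$ is large.

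We ask what the coherence really costs. Our procedure removes the interference between regressors from their correlations with the response before it thresholds them. This interference is unknown, but it can be described by about $(S\tau)^2\log p$ indices, which we call hints, and all lists of hints can be tried. We obtain the minimax rates with no coherence condition and no logarithmic loss. For bounded $S\tau$ the cost is quasi-polynomial, and a variant dispenses with any bound on the size of the parameter.

One would most like the same rates in polynomial time on every design. We disprove this for every $q<1$ and for all estimators, assuming that learning parity with noise is hard. The counterexamples lie essentially at the level of coherence where our procedure starts to need hints.

Section~2 presents the model and Section~3 the procedure. The results are stated in Section~4 and discussed in Section~5. Section~6 contains the proofs, except those of the preliminary results, which are in the Appendix.

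\section{Model and coherence}

\subsection{General model}
We observe an $n\times p$ matrix $\Phi$, $p\ge2$, and
\[ Y=\Phi\alpha+u+\eps . \]
Here $\eps\sim N(0,\sigma^2I_n)$ with $\sigma$ known, and $u$ is an arbitrary, possibly random, error. We put $s=\sigma/\sqrt n$, $\langle x,y\rangle_n=n^{-1}\sum_ix_iy_i$ and $\|x\|_n^2=\langle x,x\rangle_n$. The columns satisfy $\|\Phi_j\|_n=1$.

We write $|x|_q$ for the $\ell_q$ (quasi-)norm and $|x|_0$ for the number of nonzero entries. The vector $x_A$ is $x$ with the entries outside $A$ set to zero, and $P_A$ is the projection on the span of $(\Phi_j)_{j\in A}$. Unless stated otherwise, $C$ and $c$ are universal positive constants which may change from line to line.

\subsection{Coherence}
Let
\[ G=n^{-1}\Phi^t\Phi,\qquad \Gamma=G-I,\qquad \tau=\max_{i,j}|\Gamma_{ij}|,\qquad \tilde\alpha=n^{-1}\Phi^tY . \]
Up to noise, $\tilde\alpha=\alpha+\Gamma\alpha$, so $\Gamma\alpha$ is the interference. We denote by $\Gamma_{\cB j}$ the $j$th column of $\Gamma$ with the entries outside $\cB$ set to zero, and by $e_j$ the $j$th basis vector.

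\section{Estimation procedures}

\subsection{The procedure $\mathrm{LOL}_m$}
The only tuning parameter is a budget $m\ge0$. Put $H(0)=0$, $H(k)=k\log(ep/k)$ for $1\le k\le p$, and $H(k)=p$ for $k>p$. The \emph{levels} are the numbers $2^is$, $0\le i\le R$, where $R$ is the least integer such that $2^Rs\ge2^{m+1}p(s+\|Y\|_n)$. A \emph{hint} consists of a level, a type (I or II), a sign and an index $j\le p$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{STEP 1 (find the leaders).} For each list of at most $m$ hints, start from $b=0$, $\cB=\emptyset$. For each level $a$, in decreasing order, form
\[ g=\frac{a}{24\tau}\Big(\frac1{|\cB|\tau}\sum_{\rm I}\pm\Gamma_{\cB j}+\frac1{\sqrt{2r\log 2p}}\sum_{\rm II}\pm e_j\Big). \]
The sums run over the hints of level $a$, and $r$ is the number of those of type II. A term with a zero denominator is omitted. Replace $b$ by $\tilde\alpha-\Gamma(b+g)$, set to zero its entries of modulus at most $a/4$, and put $\cB=\supp b$.

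\medskip
\textbf{STEP 2 (complete the leaders).} Start from each set $\cB$ met in Step~1, including $\emptyset$. Repeatedly add an index $j\notin\cB$ maximizing $|\langle Y-P_\cB Y,\Phi_j\rangle_n|$, until all indices are in. Record all the sets obtained, including the initial one.

\medskip
\textbf{STEP 3 (regress on the leaders).} Let $\hat\cB$ minimize $\|Y-P_\cB Y\|_n^2+40s^2H(|\cB|)$ over the recorded sets. Return a least squares fit $\hat\alpha$ supported on $\hat\cB$.
}}
\end{center}

The cost is $(4p(R+1)+1)^m\,\mathrm{poly}(n,p,R)$ arithmetic operations. This is $p^{O(m+1)}$ when $m$, $n$ and $\|Y\|_n/s$ are polynomial in $p$.

\subsection{Sources of the construction}
With $m=0$, Step~1 is iterative thresholding with decreasing thresholds, as in \cite{Mal}. Hints of type I are perceptron updates \cite{Nov}. Hints of type II come from Maurey's empirical method \cite{Pis}, and enumerating such samples is an idea from game theory \cite{LMM,Bar}. Step~2 is the orthogonal greedy algorithm, analysed as in \cite{BCDD}, and Step~3 is the model selection of \cite{BM}. Lists of sparse approximations beyond the uniqueness threshold were studied combinatorially in \cite{AGNR}. A cost exponential in the square of the sparsity also appears, for random data, in sparse PCA \cite{DKWB}.

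\section{Main theoretical results}

\subsection{Performance on arbitrary designs}
The loss is $d=\|\Phi\hat\alpha-\Phi\alpha-u\|_n$.

\begin{theorem}\label{T1}
Let $\alpha\in\R^p$, let $S\ge1$ be an integer and let $L\ge\lambda\ge s$. Suppose that
\begin{equation}\label{cap}
\sum_j\min(|\alpha_j|,L)\le S\lambda ,
\end{equation}
and put $K=\tau S\lambda/L$. Assume that $K\le1/104$ or that $m\ge C_1K^2\log(p+|\alpha|_1/s)$, where $C_1$ is a universal constant. Then for every $t>0$, with probability at least $1-e^{-t}$, $\mathrm{LOL}_m$ satisfies
\begin{equation}\label{oracle}
d^2+s^2H(|\hat\cB|)\le C\big(S\lambda^2+s^2H(S)+\|u\|_n^2+s^2t\big).
\end{equation}
\end{theorem}

The constant in (\ref{oracle}) does not depend on the design or on $K$. We apply the theorem to the classes of \cite{MPT}:
\begin{itemize}
\item For $B_0(S,M)=\{|\alpha|_0\le S,\ |\alpha|_1\le M\}$, put $\psi=s^2H(S)$ and $K_0=S\tau$.
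\item For $B_q(M)=\{|\alpha|_q\le M\}$, $0<q\le1$, put $\lambda_q^2=s^2\{1+\log_+(ps^q/M^q)\}$. Assume $M\ge\lambda_q$, and put $\psi=M^q\lambda_q^{2-q}$ and $K_q=\tau(M/\lambda_q)^q$.
\end{itemize}

\begin{corollary}\label{C1}
Let $0\le q\le1$ and $\|u\|_n^2\le\psi$. If $K_q\le1/208$ or $m\ge4C_1K_q^2\log(p+M/s)$, then uniformly over the class
\[ P(d>\eta)\le e^{-cn\eta^2/\sigma^2}\qquad\text{for all }\eta^2\ge C\psi . \]
For any $m\ge0$ and any $K_q$, the same bound holds with $\psi$ replaced by $(1+208K_q)^{(1-q)/q}\psi$ if $q>0$, and by $\psi+S\tau^2M^2$ if $q=0$.
\end{corollary}

For $q=0$, the radius $M$ thus plays no role when $S\tau$ is small, and otherwise enters only the budget, through $\log M$. This last dependence can be removed at the price of a higher power of $S\tau$.

\begin{theorem}\label{T2}
Given $S$, Step~1 can be replaced by another one so that (\ref{oracle}) holds with $\lambda=s$ for every design and every $\alpha$ with $|\alpha|_0\le S$. The number of arithmetic operations and linear programs used is
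\[ \{p\log(3+\|Y\|_n/s)\}^{O((1+S\tau)^{16}\log p)}\,\mathrm{poly}(n). \]
\end{theorem}

\subsection{Computational lower bounds}
In this part $u=0$ and $\sigma=1$. An estimator is a randomized algorithm which knows the class of parameters, reads the digits of its real inputs on demand, and is stopped at its time bound. We use two standard hypotheses.

\medskip\noindent\textbf{LPN.} Let $\Xi\in\F_2^N$ be a uniform secret. Consider independent samples $(a,b)$ with $a$ uniform in $\F_2^N$ and $b=(-1)^{a\cdot\Xi}\nu$, where $\nu$ is an independent sign with $P(\nu=-1)=1/4$. For no $c>0$ can an algorithm running in time $2^{N^{1-c}}$ distinguish them, with advantage $1/2$ for all large $N$, from samples in which $b$ is an independent uniform sign. (The algorithm of \cite{BKW} takes time $2^{O(N/\log N)}$.)

\medskip\noindent\textbf{ETH.} No randomized algorithm decides 3SAT with $N$ clauses in time $2^{o(N)}$ \cite{IPZ}.

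\begin{theorem}\label{T3}
Assume LPN. Fix $q\in[0,1)$ and $\gamma>0$. There is $c'>0$ such that no estimator $\hat f\in\R^n$ of $\Phi\alpha$ running in time $\exp\{(\log n)^{1+c'}\}$ has the following guarantee, with probability $2/3$, for all large $n$ and all $p\le n$.
\begin{itemize}
\item[(a)] If $q>0$: $\|\hat f-\Phi\alpha\|_n^2\le e^{(\log n)^{1/9}}(\log p/n)^{1-q/2}$ whenever $\alpha\in B_q(1)$ and $\tau\le n^{-q/2+\gamma}$.
\item[(b)] If $q=0$: $\|\hat f-\Phi\alpha\|_n^2\le e^{(\log n)^{1/9}}S\log p/n$ whenever $\alpha\in B_0(S,1)$ and $S\tau\le3$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Assume ETH. Fix $C_0\ge1$ and $\gamma\in(0,1)$. Consider estimators which, for all $S$ and all $\alpha\in B_0(S,1)$, satisfy $|\hat\alpha|_0\le C_0S$ and $d^2\le C_0S\log p/n$ with probability $2/3$. No such estimator runs
\begin{itemize}
\item[(a)] in time $(np)^{C_0}\exp\{(\log p)^{2-\gamma}\}$ on all designs with $S\tau\le3$, or
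\item[(b)] in time $(np)^{C_0}\exp\{(S\tau)^{2-\gamma}\}$ on all designs with $S\tau\le S^\gamma$.
\end{itemize}
The hard instances have $n\le p^{O(1)}$.
\end{theorem}

\section{Remarks and Comparisons}

\subsection{Rates and cost}
The rates $\psi$ are minimax already for orthonormal designs (with $M\le sp^{1/q}$ if $q>0$, and $M$ large if $q=0$) \cite{DJ}; see \cite{RWY,RT} for other designs. With $m=0$, Corollary~\ref{C1} recovers the bounds in Theorem~1 of \cite{MPT}. It also shows that $\tau\le cn^{-q/2}$ is enough on $B_q(1)$ when $q<1$, and that no condition is needed when $q=1$. This case $m=0$ is, in substance, what is known for the Lasso and Slope \cite{BRT,BLT}.

The new range is that of large $K_q$. For polynomially bounded signals the cost is $\exp\{O(\log p+K_q^2\log^2p)\}$. For instance, if $\tau\asymp\sqrt{\log p/n}$, earlier coherence guarantees stop at $S\asymp\sqrt{n/\log p}$. We cover all $S$, with an exponent of order $\log p+S^2\log^3p/n$. This beats exhaustive search up to $S=n/\mathrm{polylog}\,p$.

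\subsection{The conditions of LOL}
The original procedure does need both its $\ell_1$ bound and its coherence condition. Let $k<p\le n$ and $k\tau^2\le1/2$. Let $\Phi_1$ have correlation $\tau$ with each of $\Phi_2,\dots,\Phi_{k+1}$, all other pairs being orthogonal. Take $u=0$, $\alpha_1=b$, $\alpha_2=\dots=\alpha_{k+1}=-b\tau$, and the other entries zero.

Then $\tilde\alpha_j\sim N(0,s^2)$ for $2\le j\le k+1$. The first threshold of LOL is at least $64s\sqrt{\log p}$, so with probability at least $1-1/p$ none of these indices is a leader. In that case
\[ d^2\ge b^2\tau^2(k-k^2\tau^2)\ge b^2\tau^2k/2 . \]
With $k=1$ and $b\to\infty$, the error on $2$-sparse vectors is unbounded, which answers the question of \cite{MPT}. With $\tau\le1/2$, $k=\lfloor\tau^{-q}\rfloor$ and $b=2^{-1/q}M$, the error on $B_q(M)$ is at least of order $M^2\tau^{2-q}$.

\subsection{Comparison with existing lower bounds}
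The bounds of \cite{ZWJ,FKT,LMW} concern estimators with sparse output, and those of \cite{ZWJ2} a class of M-estimators. \c Civril \cite{Civ} proved hardness of $S$-term approximation at coherence $S^{-1+\gamma}$ under the Unique Games Conjecture. Theorem~\ref{T4} reaches coherence $3/S$ and identifies the exponents. It applies to our procedure: with $u=0$ and $\lambda=s$, (\ref{oracle}) gives $H(|\hat\cB|)\le CH(S)$, hence $|\hat\cB|\le CS$, with probability $2/3$.

Dense estimators are treated in \cite{BDT,KKMR}, for Gaussian designs and under a conjecture on negatively spiked sparse PCA. Their gap is polynomial, hence larger than ours. Theorem~\ref{T3} rests on LPN instead, covers every $q<1$, and locates the boundary in terms of coherence.

The proof of Theorem~\ref{T3} borrows from Daniely \cite{Dan} the idea of replacing noisy parities by low-degree real polynomials, after reducing the noise by majority. Robust and sparse regression are related in \cite{PSZ}, and the repetition of equations in Theorem~\ref{T4} goes back to \cite{ABSS}. The main new ingredients are Lemmas~\ref{Lemb} and~\ref{Lpoly}.

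\subsection{What is not proved}
The lower bounds are conditional. Theorem~\ref{T4} shows that each square is needed, but not their product, and it does not cover dense estimators. The power $16$ in Theorem~\ref{T2} has not been optimized. Neither have the constants, and we make no claim about practical performance.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}
Fix $\alpha$, $S$ and $\lambda\ge s$, and put
\[ \xi=Y-\Phi\alpha,\qquad \bar\lambda^2=\max\Big(\lambda^2,\ \max_{|A|\le S}\|P_A\xi\|_n^2/S\Big). \]
The first lemma absorbs the large correlations of the noise into the parameter.

\begin{lemma}\label{Lnoise}
There is $\beta=\alpha+\theta$ with $|\theta|_0\le S$, $|\theta|_1\le\min(S\bar\lambda,\sqrt S\|\xi\|_n)$ and $\|Y-\Phi\beta\|_n\le\|\xi\|_n$, such that
\[ \tilde\alpha=\beta+\Gamma\beta+\zeta,\qquad|\zeta|_\infty\le\bar\lambda . \]
\end{lemma}

\begin{proposition}\label{Psel}
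Suppose that $S\ge p$, or that Step~1 always produces a set $\cB$ with $|\cB|\le5S$ and $|\beta_{\cB^c}|_1\le64S\bar\lambda$. Then (\ref{oracle}) holds with probability at least $1-e^{-t}$.
\end{proposition}

The next lemma gives short descriptions of the interference. When $\tau=0$ there is none, and no hint is ever needed.

\begin{lemma}\label{Lhint}
Let $\tau,\kappa>0$ and $h\in\R^p$. One can achieve $|\Gamma(h-g)|_\infty\le\kappa$ in either of two ways.
\begin{itemize}
\item[I.] If $\supp h\subset\cB\ne\emptyset$, with $g=\frac{\kappa}{|\cB|\tau^2}\sum_{i\le r}\pm\Gamma_{\cB j_i}$ and $r\le|\cB|\tau^2|h|_2^2/\kappa^2$. If this bound is at most $1$, then $g=0$ works.
\item[II.] With $g=\frac{\kappa}{\tau\sqrt{2r\log2p}}\sum_{i\le r}\pm e_{j_i}$ and $r\le3(\tau|h|_1/\kappa)^2\log2p$. If $\tau|h|_1\le\kappa$, then $g=0$ works.
\end{itemize}
\end{lemma}

The last two lemmas serve for the lower bounds. For $\ell=4^w$, let $W=(2^{-w}(-1)^{x\cdot y})_{x,y\in\F_2^{2w}}$, a symmetric orthogonal $\ell\times\ell$ matrix. Let $U=\{(x,\mathsf Mx)\}$ be the graph of a linear map $\mathsf M$ of $\F_2^w$. Then, for any function $\varphi$,
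\begin{equation}\label{graph}
W1_U=1_{U^\perp},\qquad|U|=|U^\perp|=2^w,\qquad \varphi(\mathsf Mx_0)=\sum_y\varphi(y)1_U(x_0,y).
\end{equation}
The first identity is the Walsh form of the Dirac comb \cite{DH}.

\begin{lemma}\label{Lemb}
Let $r\ge1$ be an integer, $T=r2^w\le n_0$, and let $X$ be an $n_0\times\ell$ matrix with entries bounded by $B$. There is an explicit matrix $\Psi$ with $n_0+2\ell r$ Euclidean unit columns, at most $n_0+3\ell r$ rows and coherence at most $1/T$, with the following properties.
\begin{itemize}
\item[(i)] For all $x\in\R^\ell$ and $e\in\R^{n_0}$, we have $(Xx+e,0)=\Psi\theta$. The vector $\theta$ consists of $e$ and, up to entrywise factors in $[1,\sqrt2]$, of $r$ copies of each of $\mu x$ and $-\mu Wx$, where $\mu=B2^w\sqrt{n_0/T}$. For $x=1_U$ these copies have $2T$ nonzero entries in all.
\item[(ii)] For every $\theta$, the first $n_0$ coordinates of $\Psi\theta$ have the form $Xx+e$ with $|e|_0\le|\theta|_0$.
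\end{itemize}
\end{lemma}

Below, $|x|^0$ means $1\{x\neq0\}$ for real $x$, so that $|\cdot|^q$ is subadditive for all $0\le q<1$.

\begin{lemma}\label{Lpoly}
Fix $q\in[0,1)$. There is $c_q\in(0,1)$ such that, for large $v$, one can sample in time $2^{O(v^{3/4})}$ a real polynomial $F$ of degree at most $v^{1-c_q}$, whose coefficients have $\ell_1$ norm at most $2^{v^{3/4}}$, and such that
\[ \E\,|F(z)-z_1\cdots z_v|^q\le2^{-v^{1/4}}\qquad\text{for every }z\in\{\pm1\}^v . \]
\end{lemma}

\subsection{Proof of Theorem~\ref{T1}}
By Proposition~\ref{Psel} we may assume $S<p$, and the argument is then deterministic. Put $\bar L=L\bar\lambda/\lambda$. Condition (\ref{cap}) holds for $(\bar L,\bar\lambda)$, with the same $K$. Define
\[ N(a)=\sum_j\min(1,|\beta_j|/a),\qquad N^-(a)=\sum_{j:|\beta_j|\le a}|\beta_j|/a\le N(a). \]
Let $a_*\in[12\bar L,24\bar L)$ be of the form $2^is$, and let $N_*=N(a_*)$. By (\ref{cap}) and Lemma~\ref{Lnoise}, $N_*\le\frac{13}{12}S\bar\lambda/\bar L$. Hence
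\begin{equation}\label{Nstar}
96\tau N_*\le104K,\qquad4N_*\le5S,\qquad a_*N_*\le26S\bar\lambda .
\end{equation}
Call $b$ \emph{$a$-accurate} if $|b-\beta|_\infty\le a$ and $\cB=\supp b\subset\{j:|\beta_j|>a/4\}$. In that case $|\cB|\le4N(a)$ and $|\beta_{\cB^c}|_1\le aN^-(a)$. By (\ref{Nstar}) and Proposition~\ref{Psel}, it suffices to show that some run meets an $a_*$-accurate vector. If $|\beta|_\infty\le a_*$, then $b=0$ is one. So assume $|\beta|_\infty>a_*$.

\subsubsection*{The top level}
We check that $|\beta|_\infty\le2^Rs$, so that $b=0$ is accurate at the top level. If $K\le1/104$, then $|\Gamma\beta|_\infty\le\tau N_*|\beta|_\infty\le|\beta|_\infty/96$ and $|\zeta|_\infty\le|\beta|_\infty/12$. Hence $|\beta|_\infty\le2|\tilde\alpha|_\infty\le2\|Y\|_n$. If $K>1/104$, the condition on $m$ gives $|\alpha|_1\le2^ms$ for $C_1$ large. Then
\[ |\beta|_\infty\le|\alpha|_1+\sqrt p\,(\|Y\|_n+|\alpha|_1)\le2^{m+1}p(s+\|Y\|_n). \]

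\subsubsection*{One pass}
Let $b$ be $a$-accurate, with $a\ge2a_*$. Take $\kappa=a/24$, and apply Lemma~\ref{Lhint}.I to $(\beta-b)_\cB$ and Lemma~\ref{Lhint}.II to $\beta_{\cB^c}$. The sum $g$ of the two corrections has the form used in Step~1, and
\[ |\tilde\alpha-\Gamma(b+g)-\beta|_\infty=|\Gamma(\beta-b-g)+\zeta|_\infty\le3\cdot\frac a{24}=\frac a8 . \]
An entry kept by the threshold $a/4$ has error at most $a/8$ and satisfies $|\beta_j|>a/8$. An entry set to zero satisfies $|\beta_j|\le3a/8$. So the new $b$ is $a/2$-accurate.

\subsubsection*{The number of hints}
This pass uses at most $(96\tau N(a))^2$ hints of type I and $3(24\tau N^-(a))^2\log2p$ of type II. It uses none if $96\tau N(a)\le1$. Since $N(a)\le N_*$, no hint is used at all when $K\le1/104$.

In general, summing a geometric series for each $j$ gives $\sum_{a\ge2a_*}N^-(a)\le2N_*$. So there are at most $3(52K)^2\log2p$ hints of type II in all. As $N(a)\le|\beta|_1/a$, hints of type I occur at no more than
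\[ \log_2^+(96\tau|\beta|_1/a_*)\le\log_2\{8(p+|\alpha|_1/s)\} \]
levels, with at most $(104K)^2$ at each. The total is at most $m$ for $C_1$ large. \qed

\subsection{Proof of Corollary~\ref{C1}}
In each case we apply (\ref{oracle}) with $t=cn\eta^2/\sigma^2$.

For $q=0$, take $L=\lambda=s$, so that $K=S\tau$. For the last assertion we may assume $S\tau>1/104$. Take $\lambda=\max(s,104\tau M)$. Then $|\alpha|_1\le S\lambda$, so (\ref{cap}) holds for arbitrarily large $L$, that is, with $K$ arbitrarily small.

For $q>0$ and $\kappa\ge1$, take $\lambda=\lambda_q$, $L=\kappa\lambda$ and $S=\lceil\kappa^{1-q}(M/\lambda)^q\rceil$. Then $\sum_j\min(|\alpha_j|,L)\le M^qL^{1-q}\le S\lambda$. Moreover $K\le2K_q\kappa^{-q}$ and $S\lambda^2\le2\kappa^{1-q}\psi$. If $S\le p$, then $\log(ep/S)\le\lambda^2/s^2+\log(\lambda/s)$, so $s^2H(S)\le2S\lambda^2$. This also holds if $S>p$. Choose $\kappa=1$ for the first assertion and $\kappa=(1+208K_q)^{1/q}$ for the last. \qed

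\subsection{Proof of Theorem~\ref{T2}}
Take $\lambda=s$, so that $|\beta|_0\le2S$. In this proof $K=1+S\tau$ and $D=16K^2$. We describe a computation which makes guesses and show that suitable guesses succeed. The procedure tries them all, discarding sets of size above $2S$.

\subsubsection*{Two facts of linear algebra}
First, for any subspace of $\R^p$ of dimension at most $D$ there is a set $Z$ of at most $D$ coordinates such that $|y|_\infty\le D|y_Z|_\infty$ on the subspace. Indeed, choose rows of a basis matrix with maximal absolute determinant and use Cramer's rule.

Second, let $|A|\le2S$, and let $V_A$ be spanned by the eigenvectors of $G_{AA}$ with eigenvalue below $1/2$. Then $\dim V_A\le4\sum_{i,j\in A}\Gamma_{ij}^2\le D$. Write a vector $x$ supported on $A$ as $x'+x''$, with $x''\in V_A$ and $x'\perp V_A$. Then
\begin{equation}\label{split}
|x'|_2\le2|(Gx)_A|_2,\qquad|(Gx')_{A^c}|_\infty\le\tau\sqrt{2S}\,|x'|_2 .
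\end{equation}
Applying the first fact to $\{(Gx'')_{A^c}:x''\in V_A\}$, we get $Z\subset A^c$, $|Z|\le D$, such that for all $x$ supported on $A$
\begin{equation}\label{span}
|(Gx)_{A^c}|_\infty\le D|(Gx)_Z|_\infty+2(D+1)\tau\sqrt{2S}\,|(Gx)_A|_2 .
\end{equation}

\subsubsection*{Stages}
Let $k=1+\lfloor c_0S/K^6\rfloor$, with $c_0$ a small constant. A stage starts from a set $\cB\subset\supp\beta$, initially empty. Let $A$ consist of $\cB$ and the $k-1$ largest other entries of $\beta$ in modulus (all of $\supp\beta$ if there are fewer). Let $a$ be the least number $2^is$ which is at least $\max(|\beta_{A^c}|_\infty,32\bar\lambda)$.

If $a\le32\|Y\|_n$, guess $a$ and put $z=\tilde\alpha/a$. Otherwise $|\tilde\alpha/a|_\infty<1/32$, and we put $z=0$. In both cases, with $\beta'=\beta/a$,
\[ z=G\beta'+\zeta',\qquad|\zeta'|_\infty\le1/16,\qquad|\beta'_{A^c}|_\infty\le1 . \]
The stage will enlarge $\cB$, within $\supp\beta$, so that it contains every $j$ with $|\beta'_j|\ge1/2$. If $|\beta'_{A^c}|_\infty>1/2$, this adds at least $k$ indices. Otherwise $a<64\bar\lambda$, so the new set satisfies $|\beta_{\cB^c}|_1\le64S\bar\lambda$ and Proposition~\ref{Psel} applies. Hence $O(K^6)$ stages suffice.

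\subsubsection*{First part of a stage}
Guess the set $Z$ of (\ref{span}), and let $\Lambda=C_2K^3$. Call $y=tz-Gb$ \emph{admissible} if $\supp b\subset\cB$, $|t|\le1/K$ and $|y_{\cB\cup Z}|_\infty\le1$. As long as linear programming finds an admissible $y$ with $|y|_\infty>\Lambda$, add to $\cB$ the index of its largest entry in modulus.

We claim that $\cB$ stays inside $A$. Since $|z-G\beta'_A|_\infty\le2K$, the vector $x=t\beta'_A-b$ satisfies $|Gx-y|_\infty\le2$. Thus $|(Gx)_Z|_\infty\le3$ and $|(Gx)_A|_2\le3\sqrt{2S}+\sqrt{k-1}\,(|y|_\infty+2)$. By (\ref{span}),
\[ |y_{A^c}|_\infty\le CK^3+C\sqrt{c_0}\,|y|_\infty . \]
This is less than $|y|_\infty$ for $C_2$ large and $c_0$ small, which proves the claim. We also choose $c_0$ so that $2\Lambda\tau(k-1)\le1/2$.

When this loop stops, put $h=\beta'_{\cB^c}$, $y^*=z-G\beta'_\cB=h+\Gamma h+\zeta'$ and $\mu=2K+\tau(k-1)|h|_\infty$. Since $|h|_1\le2S+(k-1)|h|_\infty$, the vector $y^*/\mu$ is admissible. Therefore $|y^*|_\infty\le\Lambda\mu$ and $|h|_\infty\le2\Lambda\mu$. This gives $\mu\le2K+\mu/2$, so that
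\[ |y^*|_\infty\le CK^4,\qquad|h|_\infty\le CK^4,\qquad|h|_1\le CS . \]

\subsubsection*{Second part of a stage}
Compute $b$ supported on $\cB$ minimizing $|z-Gb|_\infty$. Then $x=\beta'_\cB-b$ satisfies $|Gx|_\infty\le2|y^*|_\infty\le CK^4$. Split $x=x'+x''$ according to $V_\cB$, which is known. Outside $\cB$,
\[ z-Gb=\beta'+\Gamma h+\Gamma x'+\Gamma x''+\zeta' . \]
We guess each of the three interference terms within $1/24$, outside $\cB$.
\begin{itemize}
\item For $\Gamma h$, Lemma~\ref{Lhint}.II needs $O(K^2\log p)$ hints.
\item By (\ref{split}), $|x'|_2\le CK^4\sqrt S$. So for $\Gamma x'$, Lemma~\ref{Lhint}.I needs $O(K^{10})$ hints.
\item The vector $(\Gamma x'')_{\cB^c}$ lies in a known subspace of dimension at most $D$, and by (\ref{split}) its entries are at most $CK^5$. By the first fact, we need only guess at most $D$ coordinates and their values on a grid of mesh $1/(24D)$.
\end{itemize}
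We then know $\beta'$ outside $\cB$ within $3/16$, and add to $\cB$ the indices whose estimate exceeds $1/4$ in modulus. This completes the stage. It involves $\log(3+\|Y\|_n/s)\,p^{O(K^{10}\log p)}$ possible guesses, and there are $O(K^6)$ stages. \qed

\subsection{Proof of Theorem~\ref{T3}}
We use an estimator with the stated guarantee to build a distinguisher for LPN. Let $v=\lceil\sqrt N\rceil$. Padding with zeros, view the secret $\Xi$ and the vectors $a$ as $v\times v$ matrices with columns $\Xi_j$ and $a_j$. Then
\[ \chi_a:=(-1)^{a\cdot\Xi}=z_1\cdots z_v,\qquad z_j=(-1)^{a_j\cdot\Xi_j}. \]
Put $D=\lfloor v^{1-c_q}\rfloor$, $w=Dv$, $\delta=e^{-v^{1/4}/20}$ and $n_0=2^{\Lambda w}$, where $\Lambda\ge\max(8,7/\gamma)$ is a fixed integer. Throughout, $v$ is large; in particular $\delta\ge2^{-w}$.

\subsubsection*{Construction of one row}
Let $J$ be an odd integer in $[v^{1/4}/2-2,v^{1/4}/2]$. Draw $J$ fresh samples $(a^{(i)},b_i)$ and a uniform sign $y$. Consider the majority
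\[ \mathrm{Maj}\big(yb_1\chi_{a^{(1)}},\dots,yb_J\chi_{a^{(J)}}\big). \]
For LPN samples it equals $y\,\mathrm{Maj}(\nu_1,\dots,\nu_J)$. By Hoeffding's inequality it differs from $y$ with probability at most $e^{-J/8}$.

Its Fourier expansion is a combination of at most $2^J$ parities $\chi_a$, with coefficients in $[-1,1]$. Replace each parity by $F(z)$, with $F$ drawn from Lemma~\ref{Lpoly}. We obtain a function $f$ of $\Xi$, built from the pairs $(a^{(i)},yb_i)$ and $F$ only. For LPN samples,
\begin{equation}\label{row}
\E|y-f(\Xi)|^q\le2e^{-J/8}+2^J2^{-v^{1/4}}\le\delta .
\end{equation}
Moreover $f$ is a combination, with total weight at most $2^{J+v^{3/4}}\le2^w$, of sign-valued functions each depending on at most $D$ columns of $\Xi$.

Let $U$ be the graph of the map $(x_1,\dots,x_D)\mapsto(\Xi x_1,\dots,\Xi x_D)$ of $\F_2^w$. Any $D$ columns of $\Xi$ form a single value of this map. By (\ref{graph}), $f(\Xi)$ is therefore the inner product of $1_U$ with a known row vector whose entries are bounded by $B=2^w$.

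Repeating this $n_0$ times gives a matrix $X$ and signs $y\in\{\pm1\}^{n_0}$. For LPN samples, (\ref{row}) and Markov's inequality show that, with probability at least $0.9$,
\begin{equation}\label{good}
y=X1_U+e,\qquad\sum_i|e_i|^q\le10\delta n_0,\qquad|e|_\infty\le1+2^w .
\end{equation}
For uniform samples, $y$ is uniform and independent of $X$.

\subsubsection*{The regression problem}
Apply Lemma~\ref{Lemb} with the value of $T$ given below. Pad $\Psi$ with zero rows up to $n$ rows, and put
\[ \Phi=\sqrt n\,\Psi,\qquad Y=(y,0)+\eps . \]
On the event (\ref{good}), $(y,0)=\Phi\alpha$ with $\alpha=\theta/\sqrt n$, where $\theta$ is given by Lemma~\ref{Lemb}(i).

If $q>0$, take $T=2^{-7w}n_0$ and $n=\lceil(11\delta n_0)^{2/q}\rceil$. Then $\mu=2^{11w/2}$ and
\[ |\theta|_q^q\le2T\sqrt2\,\mu+10\delta n_0\le11\delta n_0 , \]
so $\alpha\in B_q(1)$. Since $n^{q/2}\le12\delta n_0\le n_0$, we have $\tau\le n_0^{-1+7/\Lambda}\le n^{-q/2+\gamma}$.

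If $q=0$, take $T=2^w\lceil10\delta n_02^{-w}\rceil\le11\delta n_0$, $S=3T$ and $n=n_0^3$. Then $|\theta|_0\le S$ and $S\tau\le3$. Also $|\theta|_1\le3\cdot4^wn_0+(1+2^w)n_0\le n_0^{3/2}$, so $\alpha\in B_0(S,1)$.

In both cases $n\ge n_0+3\ell r\geq p$, and $\log n=O(w)=O(v^{2-c_q})$.

\subsubsection*{The test}
Run the estimator and accept if $\sum_{i\le n_0}(\hat f_i-y_i)^2\le n_0/10$. For LPN samples, with probability at least $0.9\cdot2/3=0.6$, this sum is at most
\[ 33\,\delta n_0\,e^{(\log n)^{1/9}}\log p=\delta n_0\,e^{O(v^{2/9})}=o(n_0). \]

For uniform samples, condition on $\Phi$, $Y$ and the coins of the estimator. The $y_i$ remain independent, and $y_i\hat f_i\le0$ has conditional probability at least $(1+e^{2|Y_i|})^{-1}$. These lower bounds are i.i.d., with mean $P(\eps_1>1)>0.158$. By Chebyshev's inequality, with probability tending to one at least $0.15n_0$ indices satisfy $y_i\hat f_i\le0$, and the test rejects.

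The advantage thus exceeds $1/2$. The entries of $\Phi$ and $\eps$ can be generated to the requested precision with polynomial overhead. With $c'=c_q/2$, the total time is $\exp\{O(v^{2-c_q^2/2})\}$, which contradicts LPN. \qed

\subsection{Proof of Theorem~\ref{T4}}
A label cover instance is a bipartite graph with edge set $\cE$ and, for each edge $\mathsf e=(\mathsf u,\mathsf v)$, a map $\pi_{\mathsf e}$ from the labels of $\mathsf u$ to those of $\mathsf v$. A labelling satisfies $\mathsf e$ if $\pi_{\mathsf e}$ sends the label of $\mathsf u$ to that of $\mathsf v$.

We use the theorem of Moshkovitz and Raz \cite{MR}. For each fixed $\epsilon>0$, 3SAT with $N$ clauses reduces in polynomial time to label cover with $|\cE|\le N^{1+o(1)}$ and at most $Q=Q(\epsilon)$ labels per vertex. For a satisfiable formula all edges can be satisfied; otherwise at most a fraction $\epsilon$ can. Take $\epsilon<1/(6C_0)$ and put $\rho=1/(4Q^2)$.

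\subsubsection*{Construction}
Encode a labelling by the indicators $h_{\mathsf u,\mathsf a}$ and $h_{\mathsf v,\mathsf b}$, padded to $\ell_0=2Q|\cE|$ bits. We write $h=\mathsf Lx$ for a fixed $0$--$1$ matrix $\mathsf L$, in one of two ways.
\begin{itemize}
\item[(a)] Take $w=\lceil\sqrt{\ell_0}\rceil$, $r=1$ and $S_0=2T$. Store the bits in a $w\times w$ matrix $\mathsf M$, and let $x=1_U$ for its graph $U$. The matrix $\mathsf L$ is given by (\ref{graph}).
\item[(b)] Take $\ell=4^w\in[\ell_0,4\ell_0)$, $r=\ell^{\lceil1/\gamma\rceil}$ and $S_0=2\ell r$. Let $x$ be $h$ padded with zeros.
\end{itemize}
In both cases the copies in Lemma~\ref{Lemb}(i) have at most $S_0$ nonzero entries. Put $S=3S_0/2$ and $k=\lfloor S_0/(2|\cE|)\rfloor\ge S_0/(4|\cE|)$. Form a linear system $Xx=y$ from the following equations in $h=\mathsf Lx$.
\begin{itemize}
\item Hard equations, each repeated $\lfloor C_0S\rfloor+1$ times: $\sum_{\mathsf b}h_{\mathsf v,\mathsf b}=1$ for each right vertex, and $\sum_{\mathsf a\in\pi_{\mathsf e}^{-1}(\mathsf b)}h_{\mathsf u,\mathsf a}=h_{\mathsf v,\mathsf b}$ for each edge and each $\mathsf b$.
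\item Soft equations, each repeated $k$ times: $h_{\mathsf u,\mathsf a}=0$ for each edge $(\mathsf u,\mathsf v)$ and each $\mathsf a$.
\end{itemize}
Apply Lemma~\ref{Lemb} with $B=Q+1$. A labelling which satisfies all edges violates exactly $k|\cE|\le S_0/2$ equations. For a satisfiable formula, therefore, $(y,0)=\Psi\theta$ with $|\theta|_0\le S$ and $|\theta|_1\le p^{O(1)}$.

\subsubsection*{Soundness}
Suppose that $|\hat\theta|_0\le C_0S$ and $|\Psi\hat\theta-(y,0)|_2\le\rho$. By Lemma~\ref{Lemb}(ii), some real vector $h$ satisfies all but $C_0S$ equations within $\rho$. In particular it satisfies every hard equation within $\rho$. The lists $\mathcal L_{\mathsf u}=\{\mathsf a:|h_{\mathsf u,\mathsf a}|>\rho\}$ obey
\[ \sum_{(\mathsf u,\mathsf v)\in\cE}|\mathcal L_{\mathsf u}|\le C_0S/k\le6C_0|\cE| . \]
Give each $\mathsf v$ a label $\mathsf b$ with $|h_{\mathsf v,\mathsf b}|\ge(1-\rho)/Q$. Since $(1-\rho)/Q-\rho>Q\rho$, for each edge the list $\mathcal L_{\mathsf u}$ contains a preimage of $\mathsf b$. Label each $\mathsf u$ uniformly at random from its list. By Jensen's inequality the expected fraction of satisfied edges is at least $1/(6C_0)>\epsilon$. So the formula is satisfiable.

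\subsubsection*{End of the proof}
Let $\Lambda=2\rho^{-1}\sqrt{C_0S\log p}$. Pad $\Psi$ to $n=p^{O(1)}$ rows, with $n$ so large that $\alpha=\Lambda\theta/\sqrt n$ has $|\alpha|_1\le1$ in the satisfiable case. Run the estimator on $\Phi=\sqrt n\Psi$ and $Y=\Lambda(y,0)+\eps$, and put $\hat\theta=\sqrt n\,\hat\alpha/\Lambda$.

For a satisfiable formula, with probability $2/3$ we get $|\hat\theta|_0\le C_0S$ and $|\Psi\hat\theta-(y,0)|_2\le\rho/2$. Otherwise no such vector exists, even with $\rho$ in place of $\rho/2$. This decides 3SAT.

In case (a), $S\tau\le3$ and $\log p=O(w)\le N^{1/2+o(1)}$. In case (b), $p\le N^{O(1)}$ and $S\tau\le3\sqrt\ell\le\min(S^\gamma,N^{1/2+o(1)})$. Either way the total time is $2^{o(N)}$, which contradicts ETH. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{Lnoise}}
Start from $\theta=0$. While some $j$ has $|\langle\xi-\Phi\theta,\Phi_j\rangle_n|>\bar\lambda$, move $\theta_j$ by $\bar\lambda$ in the direction of this correlation. Each move lowers $\|\xi-\Phi\theta\|_n^2$ by more than $\bar\lambda^2$. After $k\le S$ moves, the total decrease is at most $\|P_{\supp\theta}\,\xi\|_n^2\le\min(S\bar\lambda^2,\|\xi\|_n^2)$. So the process stops after $k<S$ moves, with $k\bar\lambda^2\le\|\xi\|_n^2$ and $|\theta|_1\le k\bar\lambda$. Take $\zeta=n^{-1}\Phi^t(\xi-\Phi\theta)$. \qed

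\subsection{Proof of Proposition~\ref{Psel}}
Let $r_k$ be the residual after $k$ additions to $\cB$ in Step~2. Put $\Delta_k=\|r_k\|_n^2-\|Y-\Phi\beta\|_n^2$ and $\Lambda=|\beta_{\cB^c}|_1$. We have
\[ \|r_k\|_n^2=\langle r_k,Y-\Phi\beta\rangle_n+\langle r_k,\Phi\beta_{\cB^c}\rangle_n , \]
hence $\Delta_k\le2\Lambda\max_j|\langle r_k,\Phi_j\rangle_n|$. If $\Delta_k>0$, then $\Delta_{k+1}\le\Delta_k-\Delta_k^2/(4\Lambda^2)$. So $1/\Delta_k$ grows by at least $1/(4\Lambda^2)$ at each step while $\Delta_k$ stays positive, and $\Delta_S\le4\Lambda^2/S$. Thus some recorded set $\cB'$ satisfies
\[ |\cB'|\le6S,\qquad\|Y-P_{\cB'}Y\|_n^2\le\|\xi\|_n^2+CS\bar\lambda^2 . \]
If $S\ge p$, or if the indices run out earlier, the full set has these properties.

Let $Q_A$ be the projection on the span of $\Phi\alpha$ and $(\Phi_j)_{j\in A}$. We use $P(\chi^2_k>2k+3x)\le e^{-x}$ \cite{LM} with $x=t+H(|A|)+|A|+1$, and $\binom pk\le e^{H(k)}$. A union bound shows that, with probability at least $1-e^{-t}$,
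\[ \|Q_A\eps\|_n^2\le s^2\{8H(|A|)+3t+5\}\qquad\text{for all }A . \]
On this event $S\bar\lambda^2\le C\mathcal R$, where $\mathcal R$ is the bracket in (\ref{oracle}).

Put $f=\Phi(\hat\alpha-\alpha)$. Comparing $\hat\cB$ with $\cB'$ in Step~3, and using $H(6S)\le6H(S)$, we get
\[ \|f\|_n^2+40s^2H(|\hat\cB|)\le2\langle\xi,f\rangle_n+C\mathcal R . \]
Moreover
\[ 2\langle\xi,f\rangle_n\le\tfrac12\|f\|_n^2+4\|u\|_n^2+4\|Q_{\hat\cB}\eps\|_n^2 . \]
Hence $\frac12\|f\|_n^2+8s^2H(|\hat\cB|)\le C\mathcal R$, and $d\le\|f\|_n+\|u\|_n$. \qed

\subsection{Proof of Lemma~\ref{Lhint}}
I. Start from $g=0$. While $|\langle\Gamma_{\cB j},h-g\rangle|>\kappa$ for some $j$, add to $g$ the vector $\pm\kappa\Gamma_{\cB j}/(|\cB|\tau^2)$, with the sign of this inner product. Since $|\Gamma_{\cB j}|_2^2\le|\cB|\tau^2$, this lowers $|h-g|_2^2$ by more than $\kappa^2/(|\cB|\tau^2)$. Both assertions follow.

II. Assume $\tau|h|_1>\kappa$, the other case being clear. Let $r=\lceil2(\tau|h|_1/\kappa)^2\log2p\rceil$ and $\Lambda=(\kappa/\tau)\sqrt{r/(2\log2p)}\ge|h|_1$. There is a distribution on the vectors $\pm e_j$ with mean $h/\Lambda$. Let $g$ be $\Lambda$ times the average of $r$ independent draws. The entries of $\Gamma e_j$ lie in $[-\tau,\tau]$, so Hoeffding's lemma gives
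\[ \E|\Gamma(h-g)|_\infty\le\Lambda\tau\sqrt{2\log(2p)/r}=\kappa . \]
Some realization therefore works. \qed

\subsection{Proof of Lemma~\ref{Lemb}}
Work in $\R^{n_0}\oplus\R^\ell\oplus(\R^r)^{2\ell}$. Let $\psi_1,\dots,\psi_{2\ell}$ be the columns of $[I\ W]$. Let $X_j$ be the columns of $X$, with $X_j=0$ for $j>\ell$, and put $\omega=1/(B\sqrt{n_0T})$. For $j\le2\ell$ and $i\le r$, define
\[ \phi_{j,i}=\Big(\omega X_j,\ r^{-1/2}\psi_j,\ e_{j,i}-\frac1r\sum_{i'}e_{j,i'}\Big). \]
Its squared norm is $1+\omega^2|X_j|_2^2\in[1,2]$. The columns of $\Psi$ are these vectors, normalized, together with the basis vectors of $\R^{n_0}$.

Take two distinct vectors $\phi_{j,i}$ and $\phi_{j',i'}$. If $\psi_j$ and $\psi_{j'}$ come from the same basis, the last two blocks contribute $0$ to their inner product, and the first at most $\omega^2n_0B^2=1/T$ in modulus. Otherwise the inner product is $\pm1/(r2^w)=\pm1/T$. The inner product with a basis vector of $\R^{n_0}$ is at most $\omega B\le1/T$ in modulus.

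Finally $\sum_i\phi_{j,i}=(r\omega X_j,\sqrt r\,\psi_j,0)$ and $\mu=1/(r\omega)$. With coefficients $\mu x$ and $-\mu Wx$, the second block cancels because $W^2=I$, and the first equals $Xx$. With (\ref{graph}) this proves (i), and (ii) is clear. \qed

\subsection{Proof of Lemma~\ref{Lpoly}}
Write $z^A=\prod_{j\in A}z_j$ and $\kappa=10/(1-q)$. We prove the following by induction on the integer $t\ge0$. For every $A$ and every real $r\ge1$ there is a random polynomial $F$ such that
\[ \deg F\le\max\{(3/4)^t|A|,\,12r\kappa^t\},\qquad\E|F(z)-z^A|^q\le2^{-r}\quad\text{for all }z, \]
and which is a sum of at most $2^{r\kappa^t}$ signed monomials.

Put $\rho=\lceil(r+2)/(1-q)\rceil$ and $r'=\rho+r+1$, so that $\rho+r'\le\kappa r$. If $t=0$ or $|A|<12\rho$, take $F=z^A$.

Otherwise draw independent uniform subsets $A_1,\dots,A_\rho$ of $A$, as in Razborov's polynomials \cite{Raz}, and independent uniform signs $\omega_1,\dots,\omega_\rho$. For nonempty $I\subset\{1,\dots,\rho\}$, let $A_I$ be the symmetric difference of the sets $A_i$, $i\in I$. It is a uniform subset of $A$. So the probability that $|A_I|<|A|/4$ for some $I$ is at most $2^\rho e^{-|A|/8}\le2^{-\rho}$. In that case output $F=0$.

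In the remaining case we use the identity
\[ V:=z^A\prod_{i=1}^\rho(1+\omega_iz^{A_i})=z^A+\sum_{I\ne\emptyset}\omega^Iz^{A\setminus A_I}. \]
Given the subsets, $|V|$ equals $2^\rho$ with probability $2^{-\rho}$ and is zero otherwise. Thus $\E|V|^q=2^{-\rho(1-q)}$; this is where $q<1$ is used. Let $F_I$ approximate $z^{A\setminus A_I}$ with parameters $(t-1,r')$, and output $F=-\sum_{I\ne\emptyset}\omega^IF_I$. By subadditivity,
\[ \E|F(z)-z^A|^q\le2^{-\rho}+2^{-\rho(1-q)}+2^{\rho-r'}\le2^{-r}. \]
The bound on the degree follows from $|A\setminus A_I|\le3|A|/4$ and $r'\le\kappa r$. The number of monomials is at most $2^{\rho+r'\kappa^{t-1}}\le2^{r\kappa^t}$. This completes the induction, and the sampling time is $2^{O(r\kappa^t)}\mathrm{poly}(v)$.

Now take $A=\{1,\dots,v\}$, $r=v^{1/4}$ and $t=\lfloor\log v/(2\log\kappa)\rfloor$. Then $r\kappa^t\le v^{3/4}$. With $c_q=\log(4/3)/(4\log\kappa)$, the degree is at most $\max(\frac43v^{1-2c_q},12v^{3/4})$, which is at most $v^{1-c_q}$ for large $v$. \qed

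\end{document}
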